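\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Spr}{\mathrm{Sp}_{2r}}
\newcommand{\Bun}{\mathrm{Bun}_{X,\Spr}}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
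\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sW}{\mathscr W}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ZZ}{\mathbb Z}

\title[Essential dimension of symplectic bundles]{A Short Computation of the Essential Dimension of Symplectic Bundles over Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\ge2$ in characteristic zero. We give a short proof of the formula of Dhillon and Roy Chowdhury for the essential dimension of the stack of symplectic bundles on $X$. Their statement needs a hypothesis: it holds exactly when $g$ is even or $X$ has a closed point of odd degree. The same proof gives the correct value for all other curves.
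\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is a field of characteristic zero, $X$ is a smooth projective geometrically connected $k$-curve of genus $g\ge2$, and $r\ge1$. The main theorem of Dhillon and Roy Chowdhury \cite{DR} is the formula
\begin{equation}\label{e:DR}
\ed_k(\Bun)=(g-1)\dim\Spr+2^{\nu_2(2r)}
\end{equation}
for the stack of symplectic bundles of rank $2r$ on $X$. It is stated there for every $X$, but the argument in \cite[\S6.3]{DR} uses a rational point, and without one the formula can fail, see \ref{x:quartic}. We give a short proof of \eqref{e:DR} in all cases where it is true, and we correct it in the others.

The upper bound in \cite{DR} follows the method of Biswas, Dhillon and Hoffmann for vector bundles \cite{BDH}. The field of moduli is bounded through the deformation theory of filtered symplectic bundles with a nilpotent endomorphism, and the residual gerbe is then identified with a category of Hermitian modules. We keep the division into these two steps but need neither construction. For the first step, derivations of the field of moduli give deformations orthogonal to all nilpotent Higgs fields, and it suffices to count the equations for nilpotency, see \ref{p:moduli}. For the second, we add to the bundle a single vector with unipotent stabiliser, and the pair descends to its own field of moduli, see \ref{p:vector}.

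The first argument is a pointwise form of the proof that the global nilpotent cone is Lagrangian. That theorem is due to Laumon \cite{La} and Faltings \cite{Fa}, and our argument is closest to Ginzburg's \cite{Gi}. The count of equations is Hitchin's \cite{Hi}, and the resulting bound amounts to the fact that $\Bun$ is good in the sense of Beilinson and Drinfeld \cite{BD}. None of these results is assumed here. The second argument is a variant of the usual bound on essential dimension by a generically free representation.

The lower bound in \cite{DR} quotes the index of the generic gerbe, found over an algebraically closed field by Biswas, Coskun and Dhillon \cite{BCD}. We compute this index over any $k$. As in \cite{BCD}, we specialise to a bundle with many automorphisms. As in Karpenko and Merkurjev \cite{KM}, we read off the index from dimensions of representations. The only result on essential dimension that we quote is the formula of Brosnan, Reichstein and Vistoli \cite{BRV} for $\mu_2$-gerbes, which \cite{DR} also uses. It is needed only for the lower bound.

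We recall the definition, which goes back to Buhler and Reichstein \cite{BR}. If $\fX$ is a stack over $k$ and $x\in\fX(K)$ for a field $K\supseteq k$, then $\ed_k(x)$ is the least transcendence degree over $k$ of an intermediate field to which $x$ descends. The supremum over all $K$ and $x$ is $\ed_k\fX$.

\begin{maintheorem}
Let $\delta$ be the greatest common divisor of $g-1$ and the degrees of the closed points of $X$. Then
\[
\ed_k(\Bun)=(g-1)\dim\Spr+2^{\nu_2(2r\delta)}.
\]
In particular, \eqref{e:DR} holds if and only if $g$ is even or $X$ has a closed point of odd degree, for example a rational point.
\end{maintheorem}

Section \ref{s:gerbe} bounds the essential dimension of a bundle in terms of its field of moduli, and section \ref{s:higgs} bounds that field. Together they give the upper bound. Section \ref{s:rank} contains the divisibility needed for the lower bound. The theorem is proved in section \ref{s:main}. A reader interested only in \eqref{e:DR}, that is in odd $\delta$, may skip section \ref{s:picard}.

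Characteristic zero is used for the structure of unipotent groups, to count derivations, and to detect nilpotency by traces.

\section*{Notation}

\noindent
\begin{tabular}{cp{0.78\textwidth}}
$\nu_2(n)$ & The exponent of $2$ in the integer $n$.\\
$\omega$ & The canonical bundle of $X$, and its pullbacks.\\
$\delta$ & As in the theorem. By Riemann--Roch, the Euler characteristics of coherent sheaves on $X$ generate $\delta\ZZ$.\\
$\Bun$ & The stack of vector bundles of rank $2r$ with a nondegenerate alternating $\sO$-valued form.\\
$N_r$ & The number $(g-1)\dim\Spr=(g-1)r(2r+1)$. The stack $\Bun$ is smooth of this dimension.\\
$\End(\sE)$ & The algebra of all endomorphisms of the vector bundle $\sE$.\\
$\Aut(\sE)$ & The algebraic group of automorphisms preserving the form.\\
$t(x)$ & The transcendence degree of the field of moduli of $x$, see \ref{s:moduli}.
\end{tabular}

\section{Descent along residual gerbes}\label{s:gerbe}

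\subsection{Fields of moduli.}\label{s:moduli}

Let $\fX$ be an algebraic stack, locally of finite type over $k$ and with affine diagonal, and let $x\in\fX(K)$. The \emph{residual gerbe} of $x$ is a full substack $\sG_x\subseteq\fX$ whose objects over fields are exactly those defining the same point of $\fX$ as $x$. It is a gerbe of finite type over a field $k(x)$, the \emph{field of moduli}. See \cite[11.3]{LMB} and \cite[Theorem B.2]{Ry}.

Thus $k(x)$ is unchanged when $K$ is enlarged, and it lies in every field to which $x$ descends. The gerbe has an object over a finite extension of $k(x)$, and any two of its objects over an algebraically closed extension are isomorphic. Hence
\begin{equation}\label{e:t}
t(x):=\trdeg_k k(x)=\ed_k(x_{\bar K}).
\end{equation}

Every coherent sheaf $V$ on $\sG_x$ is a vector bundle, and its fibre $V(x)$ is a representation of the $K$-group $\Aut(x)$. If this representation is trivial, then $V$ is pulled back from a $k(x)$-vector space.

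\subsection{Vectors with unipotent stabiliser.}

The following lemma is well known, compare \cite[\S4]{Bo}.

\begin{lemma}\label{l:unipotent}
Let $\sG$ be a gerbe of finite type over a field $F\supseteq k$, with unipotent automorphism groups. Then $\sG$ has exactly one isomorphism class of objects over each extension of $F$. In particular, every such object descends to $F$.
\end{lemma}

\begin{proof}
Uniqueness holds because torsors under unipotent groups over a field of characteristic zero are trivial. It remains to find an object over $F$.

Take an object $y$ over a finite Galois extension $F'$, and put $U=\Aut(y)$. By uniqueness, $y$ is isomorphic to all its conjugates. So its semilinear automorphisms form an extension of $\Gal(F'/F)$ by $U(F')$. The derived series of $U$ filters $U(F')$ by subgroups that are normal in this extension, and the successive quotients are $\mathbb Q$-vector spaces. A finite group has no $H^2$ with such coefficients, so the extension splits by induction on the filtration. A splitting is a descent datum for $y$.
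\end{proof}

\begin{proposition}\label{p:vector}
Let $x\in\fX(K)$ and let $V$ be a vector bundle on $\sG_x$. If some $v\in V(x)$ has unipotent stabiliser in $\Aut(x)$, then
\[
\ed_k(x)\le t(x)+\rank V.
\]
\end{proposition}

\begin{proof}
The total space of $V$ is a stack of finite type over $F=k(x)$, and $(x,v)$ is a $K$-point of it with unipotent automorphism group. By Lemma \ref{l:unipotent}, the pair descends to its field of moduli $F'$, and therefore so does $x$. Over $\bar K$, the object $x$ descends to $\bar F$, and $v$ is then given by $\rank V$ coordinates. Now \eqref{e:t}, applied over $F$, gives $\trdeg_FF'\le\rank V$.
\end{proof}

\subsection{Almost simple bundles.}

For the rest of this section $\sE$ is a symplectic bundle of rank $2r$ on $X_K$, with residual gerbe $\sG$ and field of moduli $F$.

\begin{definition}
We call $\sE$ \emph{almost simple} if $\pm1$ are the only semisimple elements of $\Aut(\sE)(\bar K)$. A coherent sheaf on a substack of $\Bun$ is \emph{odd} if the automorphism $-1$ of symplectic bundles acts on it as multiplication by $-1$.
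\end{definition}

Let $\sW$ be a coherent sheaf on $X$. Tensoring it with the universal bundle on $X\times\sG$ and taking direct images gives odd vector bundles on $\sG$. By flat base change, their fibres at $\sE$ are the spaces $H^j(X_K,\sE\otimes\sW)$. In particular, nonzero odd bundles exist.

\begin{lemma}\label{l:simple}
Suppose that $\sE$ is almost simple, and let $V$ be an irreducible odd vector bundle on $\sG$. Then
\begin{enumerate}
\item $\End(V)$ is a central division $F$-algebra of degree $\rank V$;
\item $\rank V$ divides $2^{\nu_2(2r\delta)}$;
\item $\ed_k(\sE)\le t(\sE)+2^{\nu_2(2r\delta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity component $U$ of $\Aut(\sE)$ contains no nontrivial torus, so it is unipotent. In characteristic zero it contains all unipotent elements, and the Jordan decomposition gives $\Aut(\sE)=\mu_2\times U$. The $U$-invariants form a nonzero subbundle of $V$, so $U$ acts trivially on $V$.

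Let $V'$ be any irreducible odd bundle. Automorphisms act trivially on $V^\vee\otimes V'$ and on $V\otimes V$, so both come from $F$-vector spaces. Taking $V'=V$ shows that $D=\End(V)$ is central simple of degree $\rank V$. It is a division algebra by Schur's lemma, which proves (1).

The algebra $D\otimes_FD=\End(V\otimes V)$ is split. Period and index have the same prime factors, so $\rank V$ is a power of $2$. Moreover $\Hom(V,V')\ne0$, so $V'\cong V$. By Jordan--H\"older, $\rank V$ divides the rank of every odd bundle. It therefore divides $\chi(\sE\otimes\sW)$ for all $\sW$. This number is $2r\chi(\sW)$ because $\deg\sE=0$, and (2) follows.

Finally, every nonzero $v\in V(\sE)$ has stabiliser $U$. Proposition \ref{p:vector} gives (3).
\end{proof}

\subsection{Indecomposable bundles.}

\begin{lemma}\label{l:indecomposable}
Suppose that $\sE$ is not an orthogonal sum of two nonzero symplectic bundles on $X_K$. Then
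\[
\ed_k(\sE)\le t(\sE)+2r(g-1).
\]
\end{lemma}

\begin{proof}
Fix $0\neq s\in H^0(X,\omega)$. The cokernel of multiplication by $s$ is a vector bundle $V$ on $\sG$ with fibre
\[
V(\sE)=H^0(\sE\otimes\omega)/sH^0(\sE).
\]
This fibre is a module over $\End(\sE)$. Since $\sE\cong\sE^\vee$, Serre duality shows that its dimension is $-\chi(\sE)=2r(g-1)$. Choose any nonzero $v\in V(\sE)$. By Proposition \ref{p:vector}, it suffices to show that $v$ has unipotent stabiliser.

Write $a^*$ for the adjoint of $a\in\End(\sE)$ with respect to the form, and consider the $K$-vector space
\[
I=\{a\in\End(\sE): a^*=a,\ av=0\}.
\]
For $a\in I$ and $m\gg0$, the Fitting decomposition $\sE=\ker a^m\oplus\operatorname{im}a^m$ is orthogonal, so one summand is zero. As $a$ is not invertible, it is nilpotent. Thus $a^{2r}=0$ identically on $I$. The field $K$ is infinite, so the same identity holds on $I\otimes_K\bar K$.

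Now let $u\in\Aut(\sE)(\bar K)$ fix $v$. Since $u^*=u^{-1}$, the element $u^{-1}(u-1)^2=u+u^{-1}-2$ lies in $I\otimes_K\bar K$. It is therefore nilpotent, and $u$ is unipotent.
\end{proof}

\section{Nilpotent Higgs fields}\label{s:higgs}

\subsection{The general bound.}

\begin{proposition}\label{p:moduli}
A symplectic bundle $\sE$ of rank $2r$ has $t(\sE)\le N_r$. A vector bundle $\sE$ of rank $r$, viewed in the stack of vector bundles, has $t(\sE)\le(g-1)r^2+1$.
\end{proposition}

\begin{proof}
We treat both cases together and write $N$ for the asserted bound. Let $\ad\sE\subseteq\mathcal End(\sE)$ be the adjoint bundle, with fibre $\mathfrak{sp}_{2r}$ or $\mathfrak{gl}_r$. Let $\sG$ be the residual gerbe and $F$ the field of moduli. By section \ref{s:moduli} we may assume that $\sE$ is given over $K=\bar F$. The $K$-vector space $\Der_k(K)$ then has dimension $t(\sE)$.

For $\partial\in\Der_k(K)$, let $\sE_\partial$ be the base change of $\sE$ along
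\[
\iota_\partial:K\to K[\epsilon]/(\epsilon^2),\qquad a\mapsto a+\epsilon\,\partial a.
\]
This is a first order deformation of $\sE$, and its class defines the Kodaira--Spencer map
\[
\kappa:\Der_k(K)\to H^1(\ad\sE).
\]
If $g_{ij}$ are transition matrices for $\sE$, then $\kappa(\partial)$ is represented by $(\partial g_{ij})g_{ij}^{-1}$. So $\kappa$ is $K$-linear.

\emph{The map $\kappa$ is injective.} If $\kappa(\partial)=0$, then $\sE_\partial\cong\sE_0$. Both are objects of the full substack $\sG$, so they have the same image in $\Spec F$. This says that $\iota_\partial$ and $\iota_0$ agree on $F$. Hence $\partial$ vanishes on $F$, and so on $\bar F$.

\emph{Its image is orthogonal to all nilpotent Higgs fields.} The trace form and Serre duality identify the dual of $H^1(\ad\sE)$ with $H=H^0(\ad\sE\otimes\omega)$. Let $\phi\in H$ be nilpotent. The kernels of the maps $\phi^i:\sE\to\sE\otimes\omega^i$ form a flag of subbundles. To compute the image of $\kappa(\partial)$ in $H^1(\mathcal End(\sE))$ we may use any local frames, and we choose them adapted to this flag. Then $(\partial g_{ij})g_{ij}^{-1}$ is block upper triangular and $\phi$ is strictly block upper triangular. Their product has trace zero, so $\langle\kappa(\partial),\phi\rangle=0$.

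\emph{The nilpotent Higgs fields have codimension at most $N$ in $H$.} They are defined by the vanishing of $\tr\phi^i\in H^0(\omega^i)$ for $1\le i\le\rank\sE$. In the symplectic case the odd traces vanish automatically. The number of scalar equations in the two cases is thus
\[
\sum_{i=1}^r h^0(\omega^{2i})=N_r\qquad\text{and}\qquad\sum_{i=1}^rh^0(\omega^i)=(g-1)r^2+1.
\]
These equations have the solution $\phi=0$, so Krull's theorem gives the claim.

The linear span of the nilpotent Higgs fields therefore has codimension at most $N$ as well. Its annihilator has dimension at most $N$ and contains the image of $\kappa$, whose dimension is $t(\sE)$.
\end{proof}

\subsection{Bundles with semisimple automorphisms.}

If $r=a+b$ with $a,b\ge1$, then
\begin{equation}\label{e:gap}
N_r-N_a-N_b=4ab(g-1)\ge2r(g-1).
\end{equation}

\begin{corollary}\label{c:gap}
If a symplectic bundle $\sE$ of rank $2r$ is not almost simple, then
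\[
t(\sE)\le N_r-2r(g-1)+1.
\]
\end{corollary}

\begin{proof}
We work over an algebraically closed field, where $t=\ed_k$ by \eqref{e:t}. Decompose $\sE=\bigoplus\sE_\lambda$ into eigenbundles of a semisimple automorphism other than $\pm1$. The summands $\sE_\lambda$ and $\sE_\mu$ are orthogonal unless $\lambda\mu=1$. So either $\sE$ is a nontrivial orthogonal sum, or $\sE=\sE_\lambda\oplus\sE_\lambda^\vee$ with the hyperbolic form.

In the first case, let the summands have ranks $2a$ and $2b$. The sum descends to the compositum of fields of definition of the summands. Proposition \ref{p:moduli} gives $t(\sE)\le N_a+N_b$, and we apply \eqref{e:gap}. In the second case, $\sE$ descends to any field of definition of the vector bundle $\sE_\lambda$. Hence
\[
t(\sE)\le(g-1)r^2+1=N_r-(g-1)r(r+1)+1\le N_r-2r(g-1)+1.\qedhere
\]
\end{proof}

\section{The rank of an odd sheaf}\label{s:rank}

Pullbacks in this section are derived. A coherent sheaf on a smooth stack is a perfect complex, so its pullbacks are perfect complexes of the same rank. On a quasi-compact gerbe banded by a split torus, a perfect complex is the direct sum of its weight components \cite{BS}.

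\subsection{The Picard stack.}\label{s:picard}

Let $\fP$ be the stack of line bundles of degree zero on $X$. It is a $\mathbb G_m$-gerbe over the Jacobian $J$. The next lemma says nothing when $\delta$ is odd. For the generic curve of genus $g$ it agrees with the known index $g-1$ of this gerbe, see the introduction of \cite{Ma}.

\begin{lemma}\label{l:picard}
A perfect complex $\sF$ of odd weight on $\fP$ has rank divisible by $2^{\nu_2(\delta)}$.
\end{lemma}

\begin{proof}
The determinant of cohomology is a line bundle of weight $1-g$ on $\fP$. After twisting by an even power of it, we may assume that $\sF$ has weight $-n$, where $n\ge2g-1$ is odd. Let $S=X^{(n)}$ be the symmetric power. The norm of the universal line bundle along the universal divisor is a line bundle $\sN$ of weight $n$ on $S\times\fP$. Its fibre at $(x_1+\dots+x_n,L)$ is $L_{x_1}\otimes\dots\otimes L_{x_n}$. The complex $\sN\otimes\sF$ has weight zero, so it descends to a perfect complex $\sK$ on $S\times J$.

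We compute $\chi(\sK)$ over $\bar k$. A point $x_0$ of $X$ gives a normalised universal line bundle, hence a section $J\to\fP$, along which we pull back $\sN$ and $\sF$. It also gives the Abel--Jacobi map $\alpha:S\to J$, which is a projective bundle. Identify $J$ with its dual by restricting line bundles to $X$, and let $\sQ$ be the Poincar\'e bundle on $J\times J$. Then $\sN\cong(\alpha\times1)^*\sQ$. Indeed, both are families of algebraically trivial line bundles on $S$, and by the seesaw principle such a family is determined by its restriction to the curve $X+(n-1)x_0$. We have $R\alpha_*\sO_S=\sO_J$, and $R\mathrm{pr}_{2*}\sQ$ is the structure sheaf of the origin placed in degree $g$ \cite[\S13]{Mu}. The projection formula gives
\[
\chi(\sK)=(-1)^g\rank\sF.
\]

Over $k$, the addition map $q:X\times X^{(n-1)}\times J\to S\times J$ is finite and flat of degree $n$. The class $n-[q_*\sO]\in K_0(S\times J)$ has rank zero and is therefore nilpotent. So $[q_*\sO]$ divides some power $n^m$, and the projection formula gives $n^m[\sK]=q_*\xi$ for some class $\xi$. Pushing $\xi$ forward to the factor $X$ shows that $n^m\chi(\sK)=\chi(\xi)\in\delta\ZZ$. The lemma follows because $n$ is odd.
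\end{proof}

\subsection{Restriction to the trivial bundle.}\label{s:trivial}

Consider the morphism
\[
f:\fP^r\to\Bun,\qquad(L_1,\dots,L_r)\mapsto\bigoplus_i(L_i\oplus L_i^{-1}).
\]
Its source is connected and quasi-compact, so its image lies in a connected quasi-compact open substack $\fU$, which we fix. Being smooth and connected, $\fU$ is integral.

\begin{proposition}\label{p:rank}
An odd coherent sheaf $\sF$ on $\fU$ has rank divisible by $2^{\nu_2(2r\delta)}$.
\end{proposition}

\begin{proof}
Pull $\sF$ back along the map $B\Spr\to\fU$ given by the trivial bundle. This yields a virtual representation of $\Spr$ of dimension $\rank\sF$. For $\lambda\in\ZZ^r$, let $m_\lambda\in\ZZ$ be the multiplicity of the weight $\lambda$. Since $\sF$ is odd, $m_\lambda=0$ unless $\sum\lambda_i$ is odd.

The multiplicities are invariant under the Weyl group, and in particular under
\[
c(\lambda_1,\dots,\lambda_r)=(-\lambda_r,\lambda_1,\dots,\lambda_{r-1}).
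\]
This element has order $2r$, and $c^r=-1$. Let $C$ be the Sylow $2$-subgroup of $\langle c\rangle$. Every nontrivial subgroup of $C$ contains $-1$, so $C$ acts freely on the nonzero weights. Hence
\[
\rank\sF=2^{\nu_2(2r)}\sum_{\lambda\in(\ZZ^r\smallsetminus0)/C}m_\lambda.
\]
This finishes the proof when $\delta$ is odd.

In general, it remains to show that $2^{\nu_2(\delta)}$ divides $m_\lambda$, and we may assume that some $\lambda_i$ is odd. The weight $\lambda$ component of $f^*\sF$ has rank $m_\lambda$, as one sees at the point $(\sO,\dots,\sO)$. Restrict it to the $i$th factor $\fP$, keeping the other line bundles trivial. The result has weight $\lambda_i$ and rank $m_\lambda$, so Lemma \ref{l:picard} applies.
\end{proof}

\section{The main results}\label{s:main}

\subsection{The upper bound.}

\begin{proposition}\label{p:upper}
Every symplectic bundle $\sE$ of rank $2r$ on $X_K$ satisfies
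\[
\ed_k(\sE)\le N_r+2^{\nu_2(2r\delta)}.
\]
\end{proposition}

\begin{proof}
We use induction on $r$. Suppose first that $\sE$ is an orthogonal sum, over $K$, of nonzero bundles of ranks $2a$ and $2b$. Since $\delta\le g-1$, induction and \eqref{e:gap} give
\[
\ed_k(\sE)\le N_a+2a(g-1)+N_b+2b(g-1)\le N_r.
\]
If $\sE$ is almost simple, the claim follows from Lemma \ref{l:simple} and Proposition \ref{p:moduli}. In the remaining case, Lemma \ref{l:indecomposable} and Corollary \ref{c:gap} give
\[
\ed_k(\sE)\le t(\sE)+2r(g-1)\le N_r+1.\qedhere
\]
\end{proof}

\subsection{The generic gerbe.}

Let $\sG$ be a $\mu_2$-gerbe over a field $F$. By \cite[Theorem 4.1]{BRV}, $\ed_F\sG$ equals the index of the Brauer class of $\sG$. This class is represented by $\End(V)$ for any nonzero vector bundle $V$ on which $\mu_2$ acts by the sign, see \cite[3.1.2.1]{Li} and its proof.

\begin{theorem}\label{t:main}
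We have $\ed_k(\Bun)=(g-1)\dim\Spr+2^{\nu_2(2r\delta)}$.
\end{theorem}

\begin{proof}
By Proposition \ref{p:upper}, only the lower bound remains. Let $\sE$ represent the generic point of the stack $\fU$ of section \ref{s:trivial}, with residual gerbe $\sG$ and field of moduli $F$. A dense open substack of $\fU$ is a gerbe over an integral $k$-scheme $M$ \cite[11.5]{LMB}, and $\sG$ is its generic fibre. Therefore
\[
t(\sE)=\dim M=N_r+\dim\Aut(\sE).
\]
By Proposition \ref{p:moduli}, $t(\sE)=N_r$ and $\Aut(\sE)$ is finite. By Corollary \ref{c:gap}, $\sE$ is almost simple. Hence $\Aut(\sE)=\mu_2$.

Let $V$ be an irreducible odd bundle on $\sG$. By Lemma \ref{l:simple}(1), the index of $\sG$ is $\rank V$. Every field to which an object of $\sG$ descends contains $F$, so
\[
\ed_k(\Bun)\ge\trdeg_kF+\ed_F\sG=N_r+\rank V.
\]
Spread $V$ out over a dense open subset of $M$, extend it to a coherent sheaf on the noetherian stack $\fU$ \cite[15.5]{LMB}, and take the summand on which $-1$ acts as $-1$. This is an odd coherent sheaf of rank $\rank V>0$. Proposition \ref{p:rank} gives $\rank V\ge2^{\nu_2(2r\delta)}$.
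\end{proof}

\begin{example}\label{x:quartic}
Let $k=\mathbb R$, let $X$ be the quartic $x^4+y^4+z^4=0$, and let $r=1$. Then $g=3$ and $\delta=2$. The essential dimension is $10$, whereas \eqref{e:DR} gives $8$.

The failure of \eqref{e:DR} can be checked here without Lemma \ref{l:picard}. Squaring the coordinates maps $X$ to the conic without real points. This conic carries a rank two bundle whose complexification is $\sO_{\mathbb P^1}(1)^{\oplus2}$ and whose endomorphism algebra is the quaternion algebra $\mathbb H$. Pull it back to $X$ and twist by $\sO_X(-1)$. The resulting bundle $\sE$ has trivial determinant, so it is symplectic. Over $\mathbb C$ it is $L\oplus L$ with $L^2\cong\sO$. So $\sE$ lies in $\fU$, its endomorphism algebra is $\mathbb H$, and $\Aut(\sE)=\mathrm{SU}(2)$. A real representation of $\mathrm{SU}(2)$ on which $-1$ acts as $-1$ has dimension divisible by $4$. Restricting to $\sE$ shows that every odd coherent sheaf on $\fU$ has rank divisible by $4$, and the proof above gives $\ed_k(\Bun)\ge6+4$.
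\end{example}

\end{document}
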